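# A short proof of the Lusternik–Schnirelmann theorem for Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurder and Töben proved that the essential transverse category of a Riemannian foliation of a closed manifold is finite, equals the transverse category when the latter is finite, and bounds from below the number of critical leaf closures of a basic $C^1$ function. We prove this directly on the manifold, using gradient flows of basic functions. We also give short proofs of their equivariant formula for this category and of their finiteness criterion. The criterion needs a correction: its isotopies must be isotopies of leaf closures rather than of leaves.

## 1. Introduction

Let $\mathcal F$ be a Riemannian foliation of codimension $q$ of a closed connected manifold $M$. Maps, paths and homotopies are smooth unless stated otherwise.

A set is *saturated* if it is a union of leaves, and a *minimal set* is a minimal nonempty closed saturated set. A function is *basic* if it is constant on leaves. A map is *foliated* if it sends leaves into leaves, that is, if its differential preserves tangency to the leaves. A *foliated homotopy* of a saturated submanifold $X$ is a homotopy of foliated maps $H_t\colon X\to M$, $0\le t\le1$, with $H_0$ the inclusion. Homotopies can be concatenated after reparametrizing time.

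An open saturated set $U$ is *categorical* if it has a foliated homotopy with $H_1(U)$ in one leaf. It is *e-categorical* if it has one with $H_1(U)$ in one minimal set. The least number of categorical sets covering $M$ is the *transverse category* $\operatorname{cat}\mathcal F$. The least number of e-categorical sets covering $M$ is the *essential transverse category* $\operatorname{ecat}\mathcal F$. Each is $\infty$ if there is no such cover.

The main theorem is the following.

**Theorem 1** (Hurder–Töben [HT, Theorems 1.1 and 1.4]).

1. *$\operatorname{ecat}\mathcal F$ is finite.*
2. *If $\operatorname{cat}\mathcal F$ is finite, then $\operatorname{cat}\mathcal F=\operatorname{ecat}\mathcal F$.*
3. *Every basic $C^1$ function on $M$ has at least $\operatorname{ecat}\mathcal F$ critical leaf closures.*

It has two complements. Let $G=O(q)$, and let $W$ be Molino's basic $G$-manifold, recalled in §4. Let $\operatorname{cat}_GW$ be the least number of invariant open sets covering $W$, each equivariantly deformable in $W$ into one orbit.

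**Theorem 2** ([HT, Theorem 1.6]). *$\operatorname{ecat}\mathcal F=\operatorname{cat}_GW$.*

The orbit types of $W$ divide $M$ into *strata* (§5). The closed strata are called *locally minimal* in [HT].

**Theorem 3** ([HT, Corollary 8.3 and Proposition 8.4]). *$\operatorname{cat}\mathcal F$ is finite if and only if every closed stratum consists of compact leaves.*

### Previous work

Transverse category was introduced by Colman and Macías-Virgós [CM], who proved the critical leaf estimate for compact Hausdorff foliations. Further results are in [C, CH].

The only proof of Theorem 1 that I know is that of [HT]. It first proves Theorem 2 by two homotopy lifting arguments on the frame bundle. Part 3 then follows from the equivariant Lusternik–Schnirelmann theorem [Ma]. Part 2 is obtained through Theorem 3, which rests on a study of the orbit-type and holonomy stratifications and on Hurder's compact leaf theorem [H].

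### What is new

* Theorem 1 is proved on $M$ itself (§§2–3). Beyond elementary Riemannian geometry, the only input is Molino's classical description of leaf closures, (M1) below, which [HT] also uses. The argument needs no homotopy lifting, equivariant category, stratification or compact leaf theorem.
* Theorem 3 follows from a degree argument and a choice of minimal dimension (§5). These replace [H] and the analysis in [HT, §§6–7].
* Theorem 2 is proved by the horizontal lifting method of [HT]. The only simplification here is that one lemma handles both lifts (§4).
* Theorem 1.5 of [HT] words Theorem 3 with isotopy classes of leaves in place of strata. In §6 we prove one direction of that wording and give a counterexample to the other. We also show that isotopy of leaf closures gives the correct statement.

Numbering and comments on [HT] refer to the arXiv version; I have not seen the full journal text. No result of [HT] is used in the proofs.

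## 2. Three lemmas on basic functions

Fix a bundle-like metric. Then $M$ is covered by *charts*: surjective Riemannian submersions $s\colon V\to N$, with $V\subset M$ open, whose fibres are connected open pieces of leaves. Put $Q=T\mathcal F^\perp$. Recall that $s$ does not increase lengths, that lifting curves tangentially to $Q$ preserves lengths, and that $s(\exp_xv)=\exp_{s(x)}(ds\,v)$ for small $v\in Q_x$.

We use the following theorem of Molino [Mo, Chapter 5].

**(M1)** *The closure of a leaf is a compact embedded submanifold in which every leaf is dense.*

Thus the minimal sets are exactly the leaf closures, and

$$\text{an open saturated set that meets a leaf closure contains it.}\tag{$*$}$$

**Lemma 1.** *The gradient flow of a smooth basic function $h$ on an open saturated set preserves $T\mathcal F$.*

*Proof.* In a chart, $h=\bar h\circ s$ and $ds(\nabla h)=\nabla\bar h$. So, locally and for small times, the flow covers a flow on $N$ and hence preserves $\ker ds=T\mathcal F$. The general case follows by composing. ∎

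The next lemma is classical; compare [Mo, Chapter 6].

**Lemma 2.** *Every leaf closure $K$ has an open saturated neighbourhood $U$ with a foliated homotopy $R$ such that $R_1(U)=K$.*

We call $U$ a *tube* around $K$.

*Proof.* Let $\delta=d(\cdot,K)$, and take a chart around $x_0\in K$. For $x$ near $x_0$,
$$\delta(x)=d_N\big(s(x),\,s(K\cap V)\big).$$
Indeed, a shortest path from $x$ to $K$ stays in $V$ and projects to a path that is no longer. Conversely, a short path from $s(x)$ to $s(K\cap V)$ lifts to a path of the same length starting at $x$. The lift ends in $K$ because $K$ is saturated.

So $\delta$ is locally constant along leaves near $K$. Choose $r>0$ so small that this holds on $U=\{\delta<r\}$ and that $U$ is a tubular neighbourhood of $K$. For $a<r$, the set $\{\delta=a\}$ meets each leaf in an open and closed subset of that leaf. Hence $U$ is saturated, and $\delta^2/2$ is a smooth basic function on $U$.

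Its negative gradient flow is $\exp v\mapsto\exp(e^{-\tau}v)$, for $v$ normal to $K$. By Lemma 1, the map $R_t(\exp v)=\exp((1-t)v)$ preserves $T\mathcal F$ for $t<1$. By continuity it does so for $t=1$. ∎

For $C^1$ functions we use the Riemannian convolution of Greene and Wu [GW], taken only in the normal directions.

**Lemma 3.** *Every basic $C^1$ function $f$ on $M$ is a $C^1$ limit of smooth basic functions.*

*Proof.* Let $\rho$ be a smooth, radial, compactly supported function on $\mathbb R^q$ with integral $1$. Put
$$f_\varepsilon(x)=\int_{Q_x}f(\exp_x\varepsilon v)\,\rho(v)\,dv .$$
Writing this in a local orthonormal frame of $Q$ shows that it is jointly $C^1$ in $(x,\varepsilon)$. Since $f_0=f$ and $M$ is compact, $f_\varepsilon\to f$ in $C^1$.

Cover $M$ by finitely many relatively compact open subsets of charts. In each chart write $f=\bar f\circ s$. On each of these subsets, for small $\varepsilon>0$,
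$$f_\varepsilon(x)=\int_{T_yN}\bar f(\exp_y\varepsilon v)\,\rho(v)\,dv,\qquad y=s(x).$$
So $f_\varepsilon$ is basic. The substitution $z=\exp_y\varepsilon v$ turns the integral into $\int\bar f(z)k_\varepsilon(y,z)\,dz$ with a smooth kernel $k_\varepsilon$. So $f_\varepsilon$ is smooth. ∎

## 3. Proof of Theorem 1

**Part 1.** Tubes are e-categorical, and finitely many of them cover $M$.

**Part 2.** A categorical set is e-categorical, since a leaf lies in its closure. Suppose that categorical sets cover $M$, and let a foliated homotopy take an open saturated set $U$ into a leaf closure $K$. Some categorical set meets $K$, and by $(*)$ it contains $K$. Concatenating the two homotopies takes $U$ into a leaf. So the categorical sets and the e-categorical sets are the same.

**Part 3.** We follow the classical deformation argument [LS, P]. Let $f$ be basic and $C^1$. Its critical set is closed, and it is saturated because $f=\bar f\circ s$ in charts. It is therefore a union of leaf closures, and $f$ is constant on each. By Part 1 we may assume that there are finitely many.

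Let $M_c=\{f\le c\}$, and let $n(c)$ be the number of critical leaf closures in $M_c$. Call $c$ *good* if $M_c$ is covered by at most $n(c)$ e-categorical subsets of $M$. We show that every $c$ is good. Taking $c=\max f$ then proves the theorem.

Every $c<\min f$ is good. If $c$ is good, so is every slightly larger number, because by compactness an open set containing $M_c$ contains some $M_{c+\eta}$ with $\eta>0$. By considering the infimum of the numbers that are not good, it therefore suffices to prove that *$c$ is good whenever all $b<c$ are good.*

Take tubes $U_1,\dots,U_k$ around the $k\ge0$ critical leaf closures at level $c$, and put
$$B=M_c\setminus(U_1\cup\dots\cup U_k).$$
The gradient of $f$ has no zero on the compact set $B\cap f^{-1}(c)$. By Lemma 3 there is a smooth basic function $h$ with $\langle\nabla f,\nabla h\rangle>0$ on that set. Let $\varphi_t$ be the flow of $-\nabla h$.

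For each $x\in B$ we have $f(\varphi_ty)<c$ for all $(y,t)\in B\times(0,\infty)$ close enough to $(x,0)$. If $f(x)<c$, this is continuity. If $f(x)=c$, it holds because $f(y)\le c$ and $\frac{d}{dt}f(\varphi_ty)<0$ near $(x,0)$. Since $B$ is compact, there are $t>0$ and $b<c$ such that $\varphi=\varphi_t$ maps $B$ into $M_b$.

Cover $M_b$ by at most $n(b)$ e-categorical sets. Their preimages under $\varphi$ cover $B$. By Lemma 1, both $\varphi$ and $\varphi^{-1}$ are foliated, so conjugating the homotopies by $\varphi$ shows that these preimages are e-categorical. Adding the tubes, we cover $M_c$ by at most $n(b)+k\le n(c)$ e-categorical sets. ∎

This completes the proof of the main theorem. The rest of the paper treats the two complements.

## 4. Proof of Theorem 2

Let $\pi\colon\widehat M\to M$ be the principal $G$-bundle of orthonormal frames of $Q$. A chart induces a map $\hat s\colon\pi^{-1}V\to O(N)$ to the orthonormal frame bundle of $N$. The fibres of the maps $\hat s$ define a $G$-invariant foliation $\widehat{\mathcal F}$, whose leaves cover those of $\mathcal F$.

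The Levi-Civita connections of the manifolds $N$ pull back to a single principal connection on $\widehat M$. Together with a bi-invariant metric on $G$, these connections give $G$-invariant metrics on $\widehat M$ and $O(N)$ for which $\hat s$ is a Riemannian submersion.

The manifold $W$ is defined by Molino's theorem [Mo, Chapters 4–5]:

**(M2)** *The leaf closures of $\widehat{\mathcal F}$ are the fibres $F_w$ of a $G$-equivariant smooth fibre bundle $\Upsilon\colon\widehat M\to W$ over a closed $G$-manifold.*

Write $G_w$ for the isotropy group of $w$. The leaf closures in $M$ are the sets $K_w=\pi(F_w)$. We have $\pi^{-1}K_w=\Upsilon^{-1}(wG)$, and $\pi$ induces a diffeomorphism $F_w/G_w\cong K_w$.

Both $\pi$ and $\Upsilon$ have $G$-invariant horizontal distributions: the connection for $\pi$, and the orthogonal complement of the fibres for $\Upsilon$. Since $\widehat M$ is compact, paths have horizontal lifts, and these depend smoothly on parameters. Foliate $W$ by points.

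**Lemma 4.** *Let $p$ be $\pi$ or $\Upsilon$. Let $H$ be a foliated homotopy of a saturated submanifold $X$ of the base of $p$. For $e\in p^{-1}X$, let $t\mapsto\widehat H_t(e)$ be the horizontal lift of $t\mapsto H_t(pe)$ starting at $e$. Then $\widehat H$ is a foliated homotopy of $p^{-1}X$.*

For $p=\pi$, the argument below is that of [HT, §4].

*Proof.* Let $a\colon[0,1]\to p^{-1}X$ be a path in a leaf, and put $\Gamma(\sigma,t)=\widehat H_t(a(\sigma))$. Divide $[0,1]^2$ into a grid of squares, each mapped by $\Gamma$ into some $\pi^{-1}V$. On one square, the curves $t\mapsto\hat s\,\Gamma(\sigma,t)$ are horizontal lifts of a curve that does not depend on $\sigma$:

* If $p=\pi$, they are parallel frames along $t\mapsto s(H_t(\pi a(\sigma)))$. This curve is independent of $\sigma$ because $H_t$ is foliated.
* If $p=\Upsilon$, write $\Upsilon=\upsilon\circ\hat s$, where $\upsilon\colon O(N)\to W$ is a submersion. Since $\hat s$ is a Riemannian submersion, the curves are orthogonal to the fibres of $\upsilon$. They lift $t\mapsto H_t(\Upsilon a(\sigma))$, and $\Upsilon\circ a$ is constant.

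By uniqueness of horizontal lifts, if $\hat s\,\Gamma$ is independent of $\sigma$ on the bottom edge of a square, then it is so on the whole square. Starting from $t=0$ and going up row by row, we find that each path $\Gamma(\cdot,t)$ lies in a leaf. ∎

*Proof of Theorem 2.* By $(*)$, the equation $\pi^{-1}U=\Upsilon^{-1}U'$ matches open saturated sets $U\subset M$ with open invariant sets $U'\subset W$. It matches covers with covers.

A foliated homotopy of $U$, or an equivariant homotopy of $U'$, lifts by Lemma 4 to a foliated homotopy $\widehat H$ of $\pi^{-1}U$. The lift is equivariant, by uniqueness of horizontal lifts.

Any equivariant foliated homotopy $\widehat H$ of $\pi^{-1}U$ descends to a foliated homotopy $H$ of $U$. It also descends to an equivariant homotopy $H'$ of $U'$, because foliated maps send leaf closures into leaf closures. Finally,
$$H_1(U)\subset K_w\iff\widehat H_1(\pi^{-1}U)\subset\Upsilon^{-1}(wG)\iff H'_1(U')\subset wG .$$
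So $U$ is e-categorical exactly when $U'$ is equivariantly deformable into an orbit. ∎

## 5. Proof of Theorem 3

Consider the points of $W$ whose isotropy group is conjugate to $G_w$. The *stratum* $Z$ of $w$ is the $G$-saturation of the component of $w$ in this set. The corresponding stratum of $M$ is $\bigcup_{u\in Z}K_u$, which is closed exactly when $Z$ is.

Let $C(w)$ be the component of $w$ in the fixed set of $G_w$. It is a compact connected submanifold. If $u\in C(w)$, then $G_u\supset G_w$ and $C(u)\subset C(w)$. Call a path in $W$ *steady* if the isotropy group is constant along it.

We use the slice theorem [B, Chapter VI]. For an invariant metric, the points $(\exp_wv)g$, with $g\in G$ and $v$ small and normal to $wG$, fill a neighbourhood of $w$. Moreover, the isotropy group of $\exp_wv$ is the stabilizer of $v$ in $G_w$. Since a compact Lie group is not isomorphic to a proper closed subgroup of itself, there are two consequences.

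**(S1)** *Points $u\in C(w)$ near $w$ have $G_u=G_w$.* Indeed, $G_w\subset G_u\subset g^{-1}G_wg$ for some $g$.

**(S2)** *The stratum of $w$ is the union of the orbits reached from $w$ by steady paths.* Indeed, these unions partition each orbit type, and each lies in a stratum. They are open in the orbit type: if $\exp_wv$ has the type of $w$, then $G_w$ fixes $v$, so $t\mapsto\exp_wtv$ is steady. Hence they are also closed in the orbit type, and so are whole strata.

The next lemma says exactly where a leaf closure can be moved.

**Lemma 5.**

(a) *For every path $w_t$ in $C(w)$ starting at $w$, there is a foliated homotopy $H$ of $K_w$ with $H_t(K_w)=K_{w_t}$. If the path is steady, each $H_t$ is a diffeomorphism onto $K_{w_t}$ taking leaves onto leaves.*

(b) *For every foliated homotopy $H$ of $K_w$, there is a path $w_t$ in $C(w)$ starting at $w$ with $H_t(K_w)=K_{w_t}$. If every $H_t$ is injective, the path is steady.*

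*Proof.* (a) Horizontal transport along the path gives $G_w$-equivariant diffeomorphisms $P_t\colon F_w\to F_{w_t}$. By Lemma 4 with $X$ a point, they and their inverses are foliated. They descend to the required maps
$$H_t\colon K_w=F_w/G_w\longrightarrow F_{w_t}/G_{w_t}=K_{w_t}.$$
If $G_{w_t}=G_w$, then $P_t^{-1}$ descends too.

(b) Lift $H$ along $\pi$ by Lemma 4. The equivariant foliated map $\widehat H_t$ sends the leaf closure $F_w$ into a fibre $F_{w_t}$. By equivariance $G_w$ fixes $w_t$, so the path $w_t$ lies in $C(w)$.

With $P_t$ as in (a), the self-map $P_t^{-1}\widehat H_t$ of the closed connected manifold $F_w$ is homotopic to the identity. It has degree $1$ mod $2$, so it is onto. Hence $\widehat H_t(F_w)=F_{w_t}$, and $H_t(K_w)=K_{w_t}$.

Suppose that $H_t$ is injective, and let $g\in G_{w_t}$ and $e\in F_w$. By surjectivity, $\widehat H_t(e)g=\widehat H_t(e')$ for some $e'\in F_w$. Injectivity gives $\pi e'=\pi e$, so $e'=eg'$ with $g'\in G_w$. Since $G$ acts freely on $\widehat M$, we get $g=g'\in G_w$. ∎

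Call $w$ *terminal* if $G_u=G_w$ for all $u\in C(w)$. By (S2), the stratum of a terminal point $w$ is $C(w)G$. This set is closed, and all its points are terminal.

**Lemma 6.** *Let $A\subset W$ be a nonempty closed set that contains every steady path starting in it. Then $A$ contains a terminal point.*

*Proof.* Choose $w\in A$ with $\dim C(w)$ least, and let $u\in A\cap C(w)$. Then $C(u)$ is a compact submanifold of the connected manifold $C(w)$, of at least the same dimension. So $C(u)=C(w)$. In particular $w\in C(u)$, and hence $G_u=G_w$.

By (S1), $A$ contains a neighbourhood of $u$ in $C(u)=C(w)$. Thus $A\cap C(w)$ is open and closed in $C(w)$, so it equals $C(w)$. Therefore $w$ is terminal. ∎

*Proof of Theorem 3.* Lemma 6 applies to every closed stratum, so the terminal points are exactly the points of closed strata. We must show that $\operatorname{cat}\mathcal F<\infty$ if and only if $K_w$ is a single leaf for every terminal $w$.

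Suppose that $\operatorname{cat}\mathcal F<\infty$ and that $w$ is terminal. By $(*)$, $K_w$ lies in a categorical set, so a foliated homotopy $H$ takes it into one leaf. By Lemma 5(b), $H_1(K_w)=K_{w_1}$ for a path $w_t$ in $C(w)$. Thus $K_{w_1}$ is a single leaf. The path is steady because $w$ is terminal, so $K_w$ is a single leaf by Lemma 5(a).

Conversely, suppose that $K_u$ is a single leaf for every terminal $u$. For any $w$, Lemma 6 with $A=C(w)$ gives a terminal point $u\in C(w)$. Lemmas 2 and 5(a) deform a tube around $K_w$ first onto $K_w$ and then onto the leaf $K_u$. So all tubes are categorical, and finitely many of them cover $M$. ∎

## 6. The criterion in terms of isotopies

An *isotopy of a leaf* $L$ is a homotopy $I_t\colon L\to M$ of the inclusion in which each $I_t$ is a diffeomorphism onto a leaf. Let $\mathcal I_L$ be the union of the leaves isotopic to $L$. Theorem 1.5 of [HT] states that $\operatorname{cat}\mathcal F$ is finite if and only if $L$ is compact whenever $\mathcal I_L$ is a closed submanifold.

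**The correct statement uses leaf closures.** Define an *isotopy of a leaf closure* to be a foliated homotopy of it in which each $H_t$ is a diffeomorphism onto a leaf closure. By Lemma 5 and (S2), the isotopy classes of leaf closures are exactly the strata. So Theorem 3 says:

> $\operatorname{cat}\mathcal F$ is finite if and only if every isotopy class of leaf closures whose union is closed consists of compact leaves.

**For isotopies of leaves, "only if" is true.** Suppose that $\operatorname{cat}\mathcal F<\infty$ and that $\mathcal I_L$ is closed. The set
$$A=\Upsilon(\pi^{-1}\mathcal I_L)=\{w:K_w\subset\mathcal I_L\}$$
is nonempty and closed. By Lemma 5(a), it contains every steady path starting in it. By Lemma 6 it contains a terminal point $w$. By Theorem 3, $K_w$ is a compact leaf. It is diffeomorphic to $L$, so $L$ is compact.

**For isotopies of leaves, "if" is false.** Write the points of $\mathbb{RP}^2$ as $[z:r]$, with $z\in\mathbb C$ and $r\in\mathbb R$. Fix an irrational number $\alpha$. On $M=\mathbb{RP}^2\times S^1$, where $S^1=\mathbb R/2\pi\mathbb Z$, consider the flow
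$$\psi_\tau([z:r],\theta)=([e^{i\alpha\tau}z:r],\ \theta+\tau).$$
It is isometric and has no stationary points, so its orbits form a Riemannian foliation.

The circle $L_0=\{z=0\}$ is a leaf, and every other leaf is a line. Any two of the lines are isotopic: join them by a path $\gamma$ in the connected set $M\setminus L_0$, and put $I_t(\psi_\tau\gamma(0))=\psi_\tau\gamma(t)$. The isotopy classes of leaves are therefore $L_0$ and $M\setminus L_0$. Only the first is closed, and it is a compact leaf.

Nevertheless $\operatorname{cat}\mathcal F=\infty$. The torus $K=\{r=0\}=\mathbb{RP}^1\times S^1$ is a leaf closure. If the category were finite, $(*)$ would put $K$ in a categorical set. The inclusion of $K$ would then be homotopic to a map that factors through a leaf, which is a $1$-manifold. This is impossible, since $[K]\neq0$ in $H_2(M;\mathbb Z/2)$ by the Künneth formula.

The discrepancy comes from the identification of strata with isotopy classes of leaves in [HT, Proposition 7.3]. That identification uses the assertion in [HT, §3] that $G_w$ is the closure of the holonomy group of a leaf in $K_w$. In the example, the leaves in $K$ have trivial holonomy, while $G_w\cong\mathbb Z/2$.
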